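\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\lP}{\mathsf P}
\newcommand{\lT}{\mathsf T}
\newcommand{\lW}{\mathsf W}
\newcommand{\up}{^{\uparrow}}
\newcommand{\dn}{^{\downarrow}}
\renewcommand{\arraystretch}{1.3}

\title{Enumerating permutations avoiding 41235, 41253 or 42153\\ in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the permutations avoiding any one of the patterns 41235, 41253 and 42153 can be counted in time polynomial in their size. These patterns represent three of the sixteen Wilf classes of length 5. To our knowledge, such algorithms were known for only two other classes. Our constructions are generating trees which insert a new maximum, and commit to the positions where later entries will appear. Their labels are words of unbounded length. We show that the numbers of descendants of these labels satisfy enough linear relations to be computed by a weighted automaton of polynomial size.
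\end{abstract}

\section{Introduction}

\subsection{Basic definitions}
A \emph{permutation} of \emph{size} $n$ is a sequence $\pi=\pi_1\dots\pi_n$ in which each of the integers $1,\dots,n$ appears once. An \emph{occurrence} of a permutation $\rho$ in $\pi$ is a subsequence of $\pi$ whose entries are in the same relative order as those of $\rho$. If there is none, $\pi$ \emph{avoids} the \emph{pattern} $\rho$. For instance, 512364 contains the occurrence 51264 of 41253, and avoids 42153. We write $\Av_n(\rho)$ for the set of permutations of size $n$ which avoid $\rho$.

Two patterns are in the same \emph{Wilf class} if they are avoided by equally many permutations of each size. In particular, reversing, complementing or inverting a pattern does not change its Wilf class.

\subsection{Context and summary of results}
Following Wilf \cite{Wilf}, we say that the enumeration of $\rho$-avoiding permutations is \emph{solved} if $|\Av_n(\rho)|$ can be computed in time polynomial in $n$. Few patterns have been solved. Those of length 3 give the Catalan numbers. Monotone patterns were solved by Gessel \cite{Gessel}, and 1342 by B\'ona \cite{Bona}, which leaves 1324 as the only open Wilf class of length 4. Recently, \'Ulfarsson \cite{Ulf} solved the direct sums of an increasing pattern and 231, including 12453.

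Patterns of length 5 form sixteen Wilf classes, which were studied numerically by Clisby, Conway, Guttmann and Inoue \cite{CCGI}. The results above cover two of them, and as far as we know the other fourteen have remained open. We solve three of these fourteen, see Table \ref{table}.

\begin{thm}\label{thmMain}
For each $\rho\in\{41235,41253,42153\}$, there is a deterministic algorithm which computes $|\Av_n(\rho)|$ using a number of bit operations polynomial in $n$.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
Pattern & A symmetric pattern & Solved in\\
\hline
12345 & 54321 & \cite{Gessel}\\
12453 & 31245 & \cite{Ulf}\\
\hline
\textbf{41235} & 43251 & \textbf{Theorem \ref{thm41235}}\\
\textbf{41253} & 35214 & \textbf{Theorem \ref{thmFold}}\\
\textbf{42153} & 35124 & \textbf{Theorem \ref{thmFold}}\\
\hline
\end{tabular}
\caption{Solved Wilf classes of patterns of length 5.}
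\label{table}
\end{table}

Our starting point is Testart's enumeration of pattern-avoiding inversion sequences \cite{Testart}. As in that work, we grow objects by inserting their maximum, and we restrict the future of each node of the generating tree. Such restrictions are called \emph{commitments}, after Pantone \cite{Pantone}. The commitments we use are the slots of the insertion encoding of Albert, Linton and Ru\v{s}kuc \cite{ALR}. We also borrow the principle behind Testart's shifted inversion sequences: a family of objects should be enlarged until it contains the pieces obtained by splitting them. Here we split labels, so we define our succession rules on all words, including those which do not label any permutation.

The resulting labels are not described by a bounded number of integers. The new ingredient, presented in Section \ref{secCompress}, is that a polynomial bound on the rank of a certain matrix can replace a polynomial bound on the number of labels. This relies on Sch\"utzenberger's minimization of weighted automata \cite{Schutz}, and resembles the repeated compression of matrix product states in statistical physics. Section \ref{secMax} introduces the generating trees and solves 41235. Section \ref{secFold} solves 41253 and 42153, by splitting a permutation at its maximum and shuffling the two sides. We end with the limits of these results in Section \ref{secEnd}.

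\subsection{Notation and preliminaries}

\subsubsection*{Terminology}
Let $\Sigma$ be a finite alphabet, $\Sigma^*$ the set of words over $\Sigma$, and $\varepsilon$ the empty word. When we say that a letter of a word \emph{precedes} or \emph{follows} another, the two need not be adjacent. A \emph{factor} consists of consecutive letters or entries.

A \emph{succession rule} assigns to each word $\omega$ a finite multiset of words, its \emph{children}. Passing from $\omega$ to a child $\omega'$ is a \emph{move}, written $\omega\leadsto\omega'$. A \emph{path} is a sequence of moves. Moves and paths are always counted with multiplicity.

Some letters of $\Sigma$ are declared \emph{live}, and a word without live letters is \emph{final}. We denote by $F_n(\omega)$ the number of paths of length $n$ from $\omega$ to a final word. Thus $F_0$ is the indicator function of final words, and
\begin{equation}\label{eqStep}
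F_{n+1}(\omega)=\sum_{\omega\leadsto\omega'}F_n(\omega').
\end{equation}

\subsubsection*{Linear representations}
Let $\mathbb K$ be a field and $f:\Sigma^*\to\mathbb K$. A \emph{representation} (or weighted automaton) of \emph{dimension} $r$ for $f$ consists of a row vector $\lambda$, a column vector $\gamma$ and a monoid morphism $\mu:\Sigma^*\to\mathbb K^{r\times r}$, such that $f(\omega)=\lambda\mu(\omega)\gamma$ for all $\omega$. The \emph{rank} of $f$ is the rank of the infinite matrix $(f(uv))_{u,v\in\Sigma^*}$. The following facts are classical, see \cite{Schutz} and \cite[Chapters 1 and 2]{BR}.

\begin{prop}\label{propRep}
Suppose that $f$ and $g$ are given by representations of dimensions $r$ and $s$. The following can be computed with polynomially many field operations:
\begin{enumerate}
\item representations of dimension $O(r+s)$ for $f+g$ and for the Cauchy product $\omega\mapsto\sum_{\omega=uv}f(u)g(v)$,
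\item a representation of dimension $rs$ for the pointwise product $fg$,
\item a representation of $f$ whose dimension is the rank of $f$.
\end{enumerate}
\end{prop}

\section{Compressing a generating tree}\label{secCompress}

\subsection{Method}
A \emph{scheme} consists of an integer $k$, a regular language $L$ of words of the form $\omega_1\#\cdots\#\omega_k$ (where $\#\notin\Sigma$), and a finite list of \emph{terms} $\theta_1,\dots,\theta_m$. Each term is a constant word, the image of one $\omega_i$ under a fixed morphism $\Sigma^*\to\Sigma^*$, or the reverse of such an image. Applied to a word $\omega$, the scheme produces one child $\theta_1\cdots\theta_m$ for each factorization $\omega=\omega_1\cdots\omega_k$ such that $\omega_1\#\cdots\#\omega_k\in L$. A succession rule is \emph{piecewise} if its children are those produced by a finite list of schemes.

\begin{thm}\label{thmCompress}
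Fix a piecewise succession rule and a word $\omega_0$ such that $F_n(\omega_0)\leqslant n!$ for all $n$. If the rank of $F_n$ over $\mathbb Q$ is bounded by a polynomial in $n$, then $F_n(\omega_0)$ can be computed in time polynomial in $n$.
\end{thm}
\begin{proof}
We first show that, from a representation $(\lambda,\mu,\gamma)$ of dimension $r$ for a function $f$, we can compute one for $\omega\mapsto\sum_{\omega\leadsto\omega'}f(\omega')$ with a number of field operations polynomial in $r$. It suffices to treat one scheme. Fixing the states of a deterministic automaton for $L$ at the separators splits $L$ into finitely many disjoint languages $L_1\#\cdots\#L_k$, with each $L_i$ regular. We may therefore assume that $L$ has this form. Expand
$$f(\theta_1\cdots\theta_m)=\sum_{a_0,\dots,a_m}\lambda_{a_0}\,\mu(\theta_1)_{a_0,a_1}\cdots\mu(\theta_m)_{a_{m-1},a_m}\,\gamma_{a_m},$$
and fix the indices $a_0,\dots,a_m$. Each factor $\mu(\theta_j)_{a_{j-1},a_j}$ is a constant, or a function of a single $\omega_i$ having a representation of dimension $r$ (for a reversed term, transpose the matrices). For each $i$, take the pointwise product of the indicator function of $L_i$ and of the factors depending on $\omega_i$. The sum over all factorizations of $\omega$ is a constant times the Cauchy product of these $k$ functions. Summing over the indices, Proposition \ref{propRep} gives a representation of dimension $O(r^{2m+1})$.

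Now let $q$ be a prime. Modulo $q$, start from the one-dimensional representation of $F_0$. For $i=0,\dots,n-1$, use \eqref{eqStep} and the construction above to obtain a representation of $F_{i+1}$, then minimize it by item 3 of Proposition \ref{propRep}. Reducing an integer matrix modulo $q$ cannot increase its rank, so all dimensions remain polynomial in $n$. This computes $F_n(\omega_0)$ modulo $q$ in time polynomial in $n$ and $\log q$.

We do this for each of the first $n$ primes. They are $O(n\log n)$ and their product exceeds $n!$, so the Chinese remainder theorem recovers $F_n(\omega_0)$.
\end{proof}

The algorithm does not need to know why the rank is small. The operators used below to bound the rank never have to be computed.

\subsection{Bounding the rank}\label{secRank}
Fix $n\geqslant1$, let $\Lambda=\mathbb Z[z]/(z^{n+1})$, and let $\M$ be the $\Lambda$-module of all functions $\Sigma^*\to\Lambda$. Let
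$$F(\omega)=\sum_{i=0}^nF_i(\omega)z^i\in\Lambda.$$
In all our rules, a move decreases the number of live letters by at most one. Hence $F(\omega)=0$ whenever $\omega$ has more than $n$ live letters.

\begin{rem}\label{remRank}
Suppose that the functions $u\mapsto F(uv)$, for $v\in\Sigma^*$, all lie in a submodule of $\M$ with $r$ generators. Then each function $u\mapsto F_n(uv)$ is a linear combination of the coefficients of $1,z,\dots,z^n$ in these generators, so $F_n$ has rank at most $(n+1)r$. The same holds with the roles of $u$ and $v$ exchanged.
\end{rem}

\begin{lem}\label{lemIterate}
Let $M$ be a submodule of $\M$, and $(f_i)_{i\in I}$ a family of elements of $\M$. Suppose that each $f_i$ is the sum of an element of $M$ and of finitely many terms $\Theta f_j$, where $j\in I$ and $\Theta$ is a $\Lambda$-linear operator satisfying $\Theta M\subseteq M$ and $\Theta\M\subseteq z\M$. Then every $f_i$ is in $M$.
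\end{lem}
\begin{proof}
By induction on $k$, every $f_i$ is in $M+z^k\M$. Take $k=n+1$.
\end{proof}

\section{Inserting the maximum}\label{secMax}

\subsection{Method}
A permutation $\pi$ of size $m$ has \emph{sites} $0,\dots,m$, where site $x$ lies just after the first $x$ entries. A \emph{committed permutation} is a permutation in which each site is declared \emph{live} or \emph{dead}. A live site must receive an entry in the future, and a dead site must not. A child is obtained by inserting $m+1$ in a live site, and choosing a status for each of the two sites adjacent to $m+1$. The other sites keep their status. The root is the empty permutation with one live site.

Each nonempty permutation, with all its sites dead, is reached by exactly one path from the root. Indeed, at each step a site must be declared live exactly when a larger entry will be inserted there.

We say that an entry $a$ \emph{guards} a site $y$ in the following situations.
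\begin{itemize}
\item For $\rho=41235$: there is an occurrence $abc$ of 123 entirely to the left of $y$.
\item For $\rho=41253$: there is an occurrence $abc$ of 123 with $y$ between $b$ and $c$.
\item For $\rho=42153$: there is an occurrence $abc$ of 213 with $y$ between $b$ and $c$.
\end{itemize}
Let $\kappa(y)$ be the position of the rightmost entry guarding $y$, or 0 if there is none. A live site $x$ is \emph{allowed} if $x\geqslant\kappa(y)$ for every live site $y$, that is, if no entry to the right of $x$ guards a live site.

\begin{prop}\label{propAllowed}
A nonempty permutation avoids $\rho$ if and only if every insertion along its path takes place in an allowed site.
\end{prop}
\begin{proof}
Suppose that an entry is inserted to the left of an entry $a$ guarding a live site $y$. A larger entry is later inserted in $y$, and these two entries form an occurrence of $\rho$ with $abc$. Conversely, take an occurrence of $\rho$. Just before its 4 is inserted, the site which will contain its 5 is live, and is guarded by the second entry of the occurrence. So the 4 is not inserted in an allowed site.
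\end{proof}

For $0<x<m$, site $x$ is an \emph{ascent} if $\pi_x<\pi_{x+1}$, and a \emph{descent} otherwise. When $m\geqslant1$, we count site 0 as an ascent and site $m$ as a descent. An insertion always replaces one site by an ascent followed by a descent.

We call \emph{turns} the ascents if $\rho\in\{41235,41253\}$, and the descents if $\rho=42153$. The \emph{site word} of a committed permutation lists its sites from left to right. It has a letter $\lT$ for each live turn, a letter $\lW$ (a \emph{wall}) for each dead turn, and a letter $\lP$ for each other live site. The other dead sites are omitted. The root has site word $\lP$. The letters $\lP,\lT$ are live, and the letters $\lT,\lW$ are also called turns.

An insertion replaces one live letter of the site word by $X^-X^+$, where $(X^-,X^+)$ is one of the four elements of
$$\R=\begin{cases}\{\lT,\lW\}\times\{\lP,\varepsilon\}&\text{if turns are ascents,}\\
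\{\lP,\varepsilon\}\times\{\lT,\lW\}&\text{if turns are descents.}\end{cases}$$
In both cases, $X^-X^+$ contains exactly one turn. It remains to enrich the site word so that it determines the allowed sites.

\subsection{The pattern 41235}
Let $\Sigma=\{\lP,\lT,\lW,\lT^\bullet,\lW^\bullet\}$. The last two letters are \emph{marked} turns, and $\lT^\bullet$ is live. A live letter $X$ of a word $uXv$ is \emph{allowed} if no marked turn of $v$, other than the first turn of $v$, precedes a live letter. For each allowed letter $X$ and each $(X^-,X^+)\in\R$, we define a move
$$\Omega_{41235}:\qquad uXv\leadsto u\,(X^-)^\bullet X^+\,v'.$$
Here $v'=v$ if $X$ is a turn. If $X=\lP$, then $v'$ is obtained by removing the mark, if any, from the first turn of $v$. This rule is piecewise, since it changes at most two letters, which are located by regular conditions.

For instance, the path $\lP\leadsto\lT^\bullet\lP\leadsto\lT^\bullet\lT^\bullet\lP\leadsto\lT^\bullet\lT^\bullet\lT^\bullet\lP$ builds 123 with all its sites live. The first letter of the last word is not allowed.

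\begin{thm}\label{thm41235}
The number $|\Av_n(41235)|$ can be computed in time polynomial in $n$.
\end{thm}
\noindent This follows from Theorem \ref{thmCompress} and the next two lemmas.

\begin{lem}
For the rule $\Omega_{41235}$ and all $n\geqslant1$, we have $F_n(\lP)=|\Av_n(41235)|$.
\end{lem}
\begin{proof}
Consider an inclusion-minimal factor containing 123, and an occurrence $abc$ in it. The factor begins with $a$ and ends with $c$. We claim that the entries between $a$ and $c$ are decreasing. Otherwise, two of them form an occurrence $pq$ of 12. By minimality, neither $apq$ nor $pqc$ is increasing, so $p<a$ and $q>c$. If $q$ follows $b$ then $abq$ contradicts minimality, and otherwise $pbc$ does. A factor containing 123 has at least two ascents, so a minimal one has exactly two, one at each end.

Let $0=x_0<x_1<x_2<\cdots$ be the ascents of a nonempty committed permutation $\pi$. We say that a word \emph{encodes} $\pi$ if it is the site word of $\pi$ with some marks, such that for each $j\geqslant2$, the turn $x_j$ is marked exactly when the factor $\pi_{x_{j-1}}\dots\pi_{x_j+1}$ contains 123. The marks on $x_0$ and $x_1$ are arbitrary. By the first paragraph, a live site $x$ fails to be allowed exactly when there are a marked turn $x_j$ with $x<x_{j-1}$ and a live site $y>x_j$. Hence allowed sites correspond to allowed letters.

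The four children of $\lP$ encode the four children of the root. We check that each later move, at a site $x$, also produces correct marks.
\begin{itemize}
\item If the new ascent has index $j\geqslant2$, its factor begins with an ascent and ends with the new maximum, so it contains 123.
\item Consider the next ascent, if there is one. If $x=0$, its mark is arbitrary. Otherwise the new maximum is the second entry of its factor, and so belongs to no 123 in that factor. If $x$ was an ascent, deleting the maximum gives the former factor, so the mark is unchanged. If $x$ was a descent, it gives a factor with only one ascent, so there is no mark.
\item All other factors are unchanged.
\end{itemize}
Proposition \ref{propAllowed} concludes the proof.
\end{proof}

\begin{lem}
For the rule $\Omega_{41235}$, the rank of $F_n$ is $O(n^5)$.
\end{lem}
\begin{proof}
We use the notation of Section \ref{secRank}, and let $f_u(v)=F(uv)$. Call a word \emph{clean} if it has a live letter, and none of its marked turns precedes a live letter. The following facts are read directly from the rule.
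\begin{enumerate}
\item[(a)] The moves of $uv$ at letters of $v$ are the moves of $v$, and they leave $u$ unchanged.
\item[(b)] If $v$ is final, then $F(uv)=F(u)$.
\item[(c)] Suppose that $u$ ends with a turn and $v$ is not final. A letter of $u$ other than the last is allowed in $uv$ if and only if it is allowed in $u\lP$ and $v$ is clean. A move $u\lP\leadsto u'\lP$ at this letter then corresponds to $uv\leadsto u'v$, and $u'$ ends with a turn.
\end{enumerate}
Define an operator $S$ on $\M$ by $(Sf)(v)=\sum z^if(v')$, where the sum is over all paths, of any length $i\geqslant0$, from $v$ to a clean word $v'$.

Suppose that $u$ ends with a turn and has at least two turns. Write $u=gh$, where $h=Z\lP^cZ'$ and $Z,Z'$ are turns. In a path from $uv$ to a final word, consider the longest initial sequence of moves made to the right of $u$. It leads to a word $uv'$, and there are three cases.
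\begin{itemize}
\item The word $v'$ is final. By (a) and (b), these paths contribute $F(u)F(v)$.
\item The word $v'$ is not final, and the next move is not at $Z'$. By (a) and (c), these paths contribute $\sum_{u'}z(Sf_{u'})(v)$, with a sum over the moves $u\lP\leadsto u'\lP$ described in (c).
\item The word $v'$ is not final, and the next move is at $Z'$. After this move, the part of the word following $g$ begins with a turn, and its second turn is marked.

Every move in this part preserves that property. Indeed, a move at the first turn keeps the mark of the second, a move between the two turns or at the second creates a marked second turn, and any other move changes neither. As long as a live letter follows this second turn, no letter of $g$ is allowed.

Stop the path at the first time, from the move at $Z'$ onward, when no live letter follows the second turn. The word is then $gs$ followed by walls, where $s$ consists of two turns separated by a power of $\lP$. By (a), the stopped paths do not depend on $g$. Let $C_{h,s}(v)\in\Lambda$ count them by length. By (b), this case contributes $\sum_sF(gs)C_{h,s}(v)$.
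\end{itemize}
We have obtained the following identity in $\M$:
\begin{equation}\label{eqI}
f_u=F(u)\,f_\varepsilon+\sum_sF(gs)\,C_{h,s}+\sum_{u'}zSf_{u'}.
\end{equation}
If $h$ has more than $n$ letters $\lP$ then $f_u=0$, and if $s$ does then $F(gs)=0$. So only $O(n^2)$ functions $C_{h,s}$ are needed. Take these functions, the function $f_\varepsilon$, and the functions $f_{\lP^cZ}$ for $c\leqslant n$ and $Z$ a turn. Let $M$ be the module generated by their images under $(zS)^k$, for $0\leqslant k\leqslant n$. It has $O(n^3)$ generators and is stable under $zS$. By \eqref{eqI} and Lemma \ref{lemIterate}, it contains $f_u$ for every word $u$ ending with a turn.

Finally, any word can be written $u=u_0\lP^c$, where $u_0$ is empty or ends with a turn. Then $f_u(v)=f_{u_0}(\lP^cv)$, which vanishes if $c>n$. Hence all the $f_u$ lie in a module with $O(n^4)$ generators, and Remark \ref{remRank} applies.
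\end{proof}

\section{Folding at the maximum}\label{secFold}

\subsection{Method}
In this section, $\rho$ is 41253 or 42153. The two cases differ only in the set $\R$. We split a committed permutation at its maximum, and call its sites \emph{left} or \emph{right} accordingly. The site of the root is a left site.

\begin{rem}\label{remGuard}
The following holds for both patterns.
\begin{enumerate}
\item If $y$ is a left site, then $\kappa(y)$ is the largest turn less than $y$, or 0 if there is none. Indeed, the maximum can play the role of $c$, and the rightmost possible $a$ is then obtained by taking $a$ and $b$ adjacent.
\item After an insertion, each right site is guarded by the same entries as the site it comes from. Indeed, the new maximum could only play the role of $c$, but it lies to the left of the site.
\end{enumerate}
\end{rem}

A right site may thus be guarded by a distant entry. To record this in a word, we reverse the right side and shuffle it into the left side.

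Let $\Sigma=\{\lP,\lT,\lW,\mathsf p,\mathsf t,\mathsf w\}$, where all letters except $\lW$ and $\mathsf w$ are live. For $\omega\in\Sigma^*$, let
\begin{itemize}
\item $\omega\up$ and $\omega\dn$ be its subwords of uppercase and of lowercase letters,
\item $\overline\omega$ be its reverse, with the case of every letter changed,
\item $\widehat\omega=\omega\up\,\overline{\omega\dn}$ be its \emph{unfolding}, which is an uppercase word.
\end{itemize}
We identify each letter of $\omega$ with the corresponding letter of $\widehat\omega$. Note that
\begin{equation}\label{eqUnfold}
\widehat{uv}=u\up\,\widehat v\;\overline{u\dn}.
\end{equation}
The \emph{open suffix} of $\omega$ is its longest suffix which has no live lowercase letter, and in which no uppercase turn, except possibly the first letter of the suffix, precedes a live letter. For each $(X^-,X^+)\in\R$, we define the moves
$$\Omega_\rho:\quad\left\{\begin{array}{rcll}
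u\,gXv&\leadsto&u\,(gv)\dn\;\overline{X^+v\up}\;g\up X^-&\text{if $gXv$ is the open suffix and $X$ is live,}\\
uXv&\leadsto&u\,\overline{X^+}\;\widehat v\,X^-&\text{if $X$ is live and lowercase.}
\end{array}\right.$$
This rule is piecewise, since erasing letters and changing their case are morphisms, and the conditions are regular. Each move replaces the letter $X$ of the unfolding by $X^-X^+$, and leaves the rest of the unfolding unchanged.

For instance, when $\rho=41253$, the path $\lP\leadsto\mathsf{pT}\leadsto\mathsf{pTT}\leadsto\mathsf{ptpT}$ builds 1, 12 and 312 with all sites live. The last word unfolds to $\mathsf{TPTP}$, the site word of 312.

\subsection{The patterns 41253 and 42153}

\begin{thm}\label{thmFold}
The numbers $|\Av_n(41253)|$ and $|\Av_n(42153)|$ can be computed in time polynomial in $n$.
\end{thm}
\noindent This follows from Theorem \ref{thmCompress} and Lemmas \ref{lemFoldRule} and \ref{lemFoldRank} below.

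\begin{lem}\label{lemFoldRule}
For the rule $\Omega_\rho$ and all $n\geqslant1$, we have $F_n(\lP)=|\Av_n(\rho)|$.
\end{lem}
\begin{proof}
For a live site $y$, let $K(y)$ be the maximum of $\kappa(y')$ over all live sites $y'\geqslant y$. We say that $\omega$ \emph{encodes} a committed permutation if:
\begin{enumerate}
\item[(i)] $\widehat\omega$ is its site word,
\item[(ii)] a live site is a left site if and only if its letter in $\omega$ is uppercase,
\item[(iii)] for each live right site $y$, the live sites less than $K(y)$ are exactly those whose letters are uppercase and precede the letter of $y$ in $\omega$.
\end{enumerate}
The word $\lP$ encodes the root. Suppose that $\omega$ encodes a committed permutation having a live site. Let $y_0$ be its last live left site and $y_1$ its first live right site. By Remark \ref{remGuard}, $\kappa$ is nondecreasing on left sites, so a live site $x$ is allowed if and only if
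$$x\geqslant K:=\max\big(\kappa(y_0),K(y_1)\big),$$
where a term is omitted if its site does not exist.

By (iii), all live right sites are allowed. The letter of $y_1$ is the last live lowercase letter of $\omega$. So a live left site $x$ is allowed exactly when no live lowercase letter follows its letter, and no turn lies strictly between $x$ and $y_0$. This says that its letter is in the open suffix. Hence the moves of $\omega$ correspond to the insertions in allowed sites.

Consider such an insertion, at a site $x$. The new word satisfies (i) and (ii) by construction. Since $K\leqslant x$, no entry guarding a live site changes position, and the sites less than $K$ are unaffected. We check (iii) for each live right site $y$ of the new permutation, using item 2 of Remark \ref{remGuard}.
\begin{itemize}
\item Suppose that $y$ comes from a right site other than $x$. Then $K(y)$ is unchanged, and the letter of $y$ is in the prefix $u$, which is also unchanged.
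\item Suppose that $x$ was a right site and $y$ comes from $x$. Then $K(y)$ is the former value of $K(x)$, and the letter $\overline{X^+}$ of $y$ takes the place of $X$.
\item Suppose that $y$ comes from a left site. Then the live sites from $y$ onward include one coming from $y_0$, and all the former live right sites, so $K(y)=K$. The live sites less than $K$ are those which were not allowed, that is, the live uppercase letters of $u$. These are exactly the live uppercase letters which precede the factor $\overline{X^+v\up}$ containing the letter of $y$.
\end{itemize}
So the new word encodes the new committed permutation, and Proposition \ref{propAllowed} applies.
\end{proof}

To bound the rank, we first discard some irrelevant information about walls. We write $\omega\equiv\omega'$ if the two words have the same subword of live letters (including their case), and their unfoldings are equal once each run of letters $\lW$ is contracted to a single $\lW$.

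\begin{lem}\label{lemEquiv}
If $v\equiv v'$, then $F_n(uv)=F_n(uv')$ for all $u$ and $n$.
\end{lem}
\begin{proof}
By \eqref{eqUnfold} we have $uv\equiv uv'$, so we may assume that $u$ is empty. A live uppercase letter is in the open suffix exactly when no live lowercase letter follows it, and no turn lies strictly between it and the last live uppercase letter in the unfolding. Equivalent words therefore have moves at the same live letters. For each move, the subword of live letters and the contracted unfolding of the child are determined by those of the parent. Corresponding children are thus equivalent, and the result follows by induction on $n$.
\end{proof}

Let $\mathcal S=\{\lP^c\lT^i\lW^j : c\geqslant0,\ i,j\in\{0,1\}\}$. A word is \emph{simple} if it is equivalent to a word of $\mathcal S$. In other words, it has no live lowercase letter, and none of its uppercase turns precedes a live letter.

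We define two kinds of moves on pairs of words:
\begin{itemize}
\item an \emph{inner} move $(u,h)\to(u,h')$ for each move $h\leadsto h'$,
\item an \emph{outer} move $(u_1Xu_2,\,h)\to\big(u_1\overline{X^+}u_2\up,\ \widehat h\;\overline{u_2\dn}\,X^-\big)$ for each live lowercase letter $X$ of the first word, and each $(X^-,X^+)\in\R$.
\end{itemize}

\begin{rem}\label{remPairs}
Let $g$ be an uppercase word. By \eqref{eqUnfold}, the moves of $ugh$ at lowercase letters of $u$ are the moves $ugh\leadsto u'gh'$ such that $(u,h)\to(u',h')$ is outer. If $h$ is not simple, then $ugh$ and $h$ have the same open suffix, so the remaining moves of $ugh$ correspond in the same way to the inner moves. In particular, $g$ is unchanged and plays no role until $h$ becomes simple.
\end{rem}

Let $h$ be an uppercase word. An \emph{excursion} from $(u,h)$ is a sequence of moves on pairs which begins with an outer move, and stops as soon as a move produces a simple second word. Its \emph{result} is the element of $\mathcal S$ equivalent to that word.

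\begin{lem}\label{lemWall}
If $h=\lW$, every excursion from $(u,h)$ has result $\lW$. If $h$ is not simple, the result of every excursion from $(u,h)$ ends with $\lW$.
\end{lem}
\begin{proof}
Consider the unfolding of the second word. An outer move appends letters to it, and an inner move replaces one of its live letters by a word containing a turn. If it begins with $\lW$, it therefore always does, and the only such word in $\mathcal S$ is $\lW$. If $h$ is not simple, it contains a turn which is not its last letter, and this property of the unfolding is also preserved. The unfolding of a simple word has only walls after its first turn, so in this case it ends with $\lW$.
\end{proof}

Informally, the first excursion leaves a wall between the two parts of a word. All later excursions start from this wall, so only their number has to be recorded.

\begin{lem}\label{lemFoldRank}
For the rule $\Omega_\rho$, the rank of $F_n$ is $O(n^5)$.
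\end{lem}
\begin{proof}
We use the notation of Section \ref{secRank}, and this time let $f_v(u)=F(uv)$. For an uppercase word $h$ and $s\in\mathcal S$, define an operator on $\M$ by
$$(E_{h,s}f)(u)=\sum z^if(u'),$$
where the sum is over the excursions from $(u,h)$ with result $s$, $i$ is the number of moves of the excursion, and $u'$ is the first word of its last pair. Since $i\geqslant1$, we have $E_{h,s}\M\subseteq z\M$.

Let $v$ be a word which is not simple, and choose any factorization $\widehat v=gh$. By Remark \ref{remPairs}, a path from $uv$ to a final word begins with a move of $v$, or with a move at a lowercase letter of $u$. A move of the second kind produces the same word from $uv$ as from $u\widehat v=ugh$. Since final words are simple, such a path consists of an excursion from $(u,h)$ to some pair $(u',h')$, followed by a path from $u'gh'$. By Lemma \ref{lemEquiv}, we obtain
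\begin{equation}\label{eqII}
f_v=z\sum_{v\leadsto v'}f_{v'}+\sum_{s\in\mathcal S}E_{h,s}f_{gs}.
\end{equation}
The last sum can be restricted to the set $\mathcal S_n$ of words of $\mathcal S$ with at most $n$ letters $\lP$, since $f_{gs}=0$ otherwise. We use this identity twice.

Let $E=E_{\lW,\lW}$, and let $M_1$ be the module generated by the $O(n^2)$ functions $E^kf_s$, for $0\leqslant k\leqslant n$ and $s\in\mathcal S_n$. It is stable under $E$, and contains $f_v$ for every simple word $v$. Call a word $v$ \emph{walled} if $\widehat v$ ends with $\lW$. If $v$ is walled and not simple, we choose $h=\lW$. By Lemma \ref{lemWall}, equation \eqref{eqII} becomes
$$f_v=z\sum_{v\leadsto v'}f_{v'}+Ef_{\widehat v}.$$
The words $v'$ and $\widehat v$ are again walled. By Lemma \ref{lemIterate}, $f_v\in M_1$ for every walled word $v$.

Now let $v$ be any word which is not simple. We may assume that it has at most $n$ live letters, as otherwise $f_v=0$. By Lemma \ref{lemEquiv}, we may also assume that $\widehat v$ has no factor $\lW\lW$. We choose the factorization as follows.
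\begin{itemize}
\item If $\widehat v$ is simple, let $h=\widehat v$ and $g=\varepsilon$. Then $h\in\mathcal S_n$, and $f_{gs}=f_s\in M_1$.
\item Otherwise, let $h$ be the shortest suffix of $\widehat v$ which is not simple. It consists of one letter followed by a word of $\mathcal S_n$. By Lemma \ref{lemWall}, if $E_{h,s}\neq0$ then $gs$ is walled, and so $f_{gs}\in M_1$.
\end{itemize}
Only $O(n)$ words $h$ arise in this way. Summing over these words and over $s\in\mathcal S_n$, let
$$M_2=M_1+\sum_{h,s}E_{h,s}M_1.$$
This module has $O(n^4)$ generators, and it contains the last sum of \eqref{eqII}. By Lemma \ref{lemIterate}, it contains $f_v$ for every word $v$. Remark \ref{remRank} concludes the proof.
\end{proof}

Together, Theorems \ref{thm41235} and \ref{thmFold} prove Theorem \ref{thmMain}.

\section{Remaining cases}\label{secEnd}
The bounds on the running time given by our proofs are polynomials of high degree. We have not implemented the algorithms, and we claim no new terms of the three sequences. Since the algorithm of Theorem \ref{thmCompress} minimizes its representation at every step, its cost depends on the true ranks, which may be smaller than our bounds.

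To our knowledge, eleven Wilf classes of length 5 remain unsolved, as does 1324. Theorem \ref{thmCompress} does not depend on the pattern, and it would be interesting to know which of these have a piecewise succession rule of polynomial rank. A natural next case is 42135, which differs from 41235 in the same way as 42153 differs from 41253.

\end{document}
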